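# A complete Han–Kohayakawa theorem for $t$-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$, $k$ and $t\ge2$, we determine the largest non-trivial $t$-intersecting families of $k$-subsets of $[n]$ that lie in neither extremal family of the Hilton–Milner–Frankl theorem. This gives the exact form of a stability theorem of Wen and Lv, with no error factor and no largeness condition on $n$ or $k/t$. It also settles their Problem 2. More generally, we solve the problem for families with a bounded number of $t$-covers of size $t+1$.

## 1. Introduction

A family $\mathcal F\subseteq\binom{[n]}k$ is *$t$-intersecting* if any two members share at least $t$ points. It is *trivial* if all members contain a fixed $t$-set. A *cover* of a family is a set meeting every member in at least $t$ points. A *copy* of a family is its image under a permutation of $[n]$. We write $X+x=X\cup\{x\}$ and $X-x=X\setminus\{x\}$. Throughout,
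$$t\ge2,\qquad d=k-t\ge2,\qquad N=n-t,\qquad n>2k-t.$$
The cases $d\le1$ and $n\le 2k-t$ are degenerate.

### The families

The Frankl families are $\mathcal A_r=\{F:|F\cap[t+2r]|\ge t+r\}$ for $0\le r\le d$. For a $t$-set $X$ and a $2$-intersecting family $\mathcal C\subseteq\binom{[n]\setminus X}{d+1}$, the family
$$\langle X,\mathcal C\rangle=\{F\supseteq X: F\text{ meets every }C\in\mathcal C\}\cup\{(X-x)\cup C:x\in X,\ C\in\mathcal C\}$$
is $t$-intersecting. With $X=[t]$ we obtain the following families.

- $\mathcal K_c$ for $1\le c\le d$: here $\mathcal C=\{[t+1,k]+y:k<y\le k+c\}$.
- $\mathcal L_u$ for $2\le u\le d+1$: here $\mathcal C$ consists of all sets containing $[t+1,t+u]$.
- $\mathcal J_s$ for $2\le s\le d$: here $\mathcal C$ consists of two sets with exactly $s$ common points.

Thus $\mathcal L_2=\mathcal A_1$ and $\mathcal J_d\cong\mathcal K_2$. The Hilton–Milner family is $\mathcal H=\mathcal K_1=\mathcal L_{d+1}$. Finally, put
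$$G^*=[t]\cup[t+3,k+2],\qquad \mathcal A^*=\{G^*\}\cup\{F\in\mathcal A_1:|F\cap G^*|\ge t\}.$$
For $d=2$ we have $\mathcal A^*=\mathcal K_2$. With $Q=\binom{N-d-2}{d-1}$, the sizes are
$$|\mathcal L_u|=\tbinom Nd-\tbinom{N-u}d+t\tbinom{N-u}{d+1-u},\qquad |\mathcal A^*|=|\mathcal A_1|-tQ+1,$$
$$|\mathcal J_s|=\tbinom Nd-2\tbinom{N-d-1}d+\tbinom{N-2d-2+s}d+2t.$$

### Previous results

For $n>(t+1)(d+1)$, a largest non-trivial $t$-intersecting family is a copy of $\mathcal A_1$ or $\mathcal H$. This is due to Hilton and Milner [11], Frankl [4], and Ahlswede and Khachatrian [1]. How large can a non-trivial $t$-intersecting family $\mathcal F$ be if it lies in no copy of either?

For $t=1$, Han and Kohayakawa [10] answered this for all $n>2k$, and Kupavskii [12] refined their result. For $t\ge2$, answers were known only for large $n$. After work of Cao, Lv and Wang [3] and Frankl [6], Wen and Lv [16] proved the following.

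- If $\eta,\theta\in(0,1)$, $k\ge(1+\eta)t$ and $n\ge C(\eta,\theta)\,tk\log_2k$, then $|\mathcal F|\le(1+\theta)|\mathcal K_2|$ (their Theorem 1.4).
- If $d\ge4$ and $n\ge t+6\max\{(t+2)^2,kd\}$, then $|\mathcal F|\le|\mathcal K_2|$ (Corollary 1.8). In this range they also classify the maximal families of size at least $\binom Nd-\binom{N-d}d$ (Theorem 1.7).

Their Problem 2 asks whether $|\mathcal F|\le|\mathcal K_2|$ holds for $n\ge Ckt$ with an absolute constant $C$.

### New results

Put $\mathcal K^*=\mathcal K_2$ if $d\ne3$, and $\mathcal K^*=\mathcal L_3$ if $d=3$.

**Theorem 1.** *Let $t\ge2$, $k\ge t+2$ and $n>2k-t$. If $\mathcal F\subseteq\binom{[n]}k$ is a non-trivial $t$-intersecting family contained in no copy of $\mathcal A_1$ or $\mathcal H$, then*
$$|\mathcal F|\le\max\{|\mathcal K^*|,\ |\mathcal A^*|,\ |\mathcal A_2|,\dots,|\mathcal A_d|\}.$$
*Every family on the right satisfies the hypothesis, and equality holds only if $\mathcal F$ is a copy of one of them.*

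The family $\mathcal A^*$ is needed. For $(n,k,t)=(15,6,2)$ it is the unique optimum, with $646$ members, while $|\mathcal K_2|=614$ and $|\mathcal A_2|=595$.

Let $\kappa(\mathcal F)$ be the maximum, over $t$-sets $X$, of the number of $p\notin X$ such that $X+p$ is a cover of $\mathcal F$. The next result is a $t$-intersecting analogue of Kupavskii's theorem [12].

**Theorem 2.** *Let $t\ge2$, $4\le s\le d$ and $n>2k-t$. If $\mathcal F\subseteq\binom{[n]}k$ is $t$-intersecting, lies in no copy of $\mathcal A_1$, and has $\kappa(\mathcal F)\le s$, then*
$$|\mathcal F|\le\max\{|\mathcal J_s|,\ |\mathcal A^*|,\ |\mathcal A_2|,\dots,|\mathcal A_d|\}.$$
*Every family on the right satisfies the hypothesis, and equality holds only if $\mathcal F$ is a copy of one of them.*

**Corollary 3.** *Let $n\ge(t+2)k$.*

1. *In Theorem 1, $|\mathcal F|\le|\mathcal K^*|$, with equality only for copies of $\mathcal K^*$.*
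2. *If $d\ge5$, every maximal non-trivial $t$-intersecting family of size at least $\binom Nd-\binom{N-d}d$ is a copy of $\mathcal A_1$, of $\mathcal L_d$, or of some $\mathcal K_c$.*

So Problem 2 of [16] has a positive answer, with $C=2$, whenever $k\ne t+3$. For $k=t+3$ the family $\mathcal K_2$ must be replaced by $\mathcal L_3$, because
$$|\mathcal L_3|-|\mathcal K_2|=(t-1)(N-5)>0\qquad(d=3).\tag{1}$$
Part 2 extends the classification in [16, Theorem 1.7] to a range linear in $k$. We do not address the removal statement [16, Theorem 1.5].

We use the generating set method of Ahlswede and Khachatrian [2]. The main point is that their exchange operation can enlarge an optimal family only by moving it into a forbidden class, and this nearly determines the family. As in [7, 10], we treat separately the shifts that destroy the hypothesis. Section 3 uses bipartite switching in the style of [12, 13].

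## 2. Preliminaries

### Quoted results

**(AK)** [2] Every largest $t$-intersecting family in $\binom{[n]}k$ is a copy of some $\mathcal A_r$. If $n\le(d+1)(t+3)/2$, then some $\mathcal A_r$ with $r\ge2$ is largest.

**(HM)** [11] If $M\ge2e$ and $\mathcal B,\mathcal C\subseteq\binom{[M]}e$ are non-empty and cross-intersecting, then $|\mathcal B|+|\mathcal C|\le\binom Me-\binom{M-e}e+1$.

**(KK)** (Kruskal–Katona, in Lovász's form [14].) Let $b\le a$, and let $y\ge a$ be real. A family of $\binom ya$ sets of size $a$ has at least $\binom yb$ sets in its $b$-shadow.

In the next two statements, $N\ge2d+2$ and $\mathcal I$ is an intersecting family of $(d+1)$-subsets of an $(N+1)$-set. Put
$$\Delta=\tbinom Nd-2\tbinom{N-d-1}d+\tbinom{N-d-2}d=|\mathcal K_2|-2t.$$

**(HK)** [10] Suppose $|\mathcal I|>\Delta+2$. Then either some point lies in all but at most one member of $\mathcal I$, or $d=2$ and all members meet a fixed $3$-set in at least two points.

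**(F)** [5] If $d\ge4$ and $|\mathcal I|>\binom Nd-\binom{N-4}d+\binom{N-4}{d-3}$, then some point has degree greater than $\binom Nd-\binom{N-4}d$ in $\mathcal I$.

### Shifting

The shift $S_{ij}$ replaces $F\in\mathcal F$ by $F-j+i$ whenever $j\in F$, $i\notin F$ and $F-j+i\notin\mathcal F$. It preserves size and $t$-intersection. Applied to two families at once, it preserves cross-intersection. A family is *shifted* if it is fixed by all $S_{ij}$ with $i<j$. We use three elementary facts.

- **(S1)** If $F'$ is the image of $F$ under $S_{ij}$, then $|F\cap T|\ge|F'\cap T|$ unless $i\in T$ and $j\notin T$.
- **(S2)** Transposing $i$ and $j$ in $\mathcal F$ does not change $S_{ij}(\mathcal F)$.
- **(S3)** The covers of a shifted family form a shifted family.

### Admissible families

Fix $s$ with $s=d$ or $4\le s\le d$. Call $\mathcal F$ *admissible* if it is $t$-intersecting, lies in no copy of $\mathcal A_1$, and has $\kappa(\mathcal F)\le s$. Call it *optimal* if it is a largest admissible family. An optimal family is a maximal $t$-intersecting family.

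Suppose $X+p$ is a cover for every $p$ in a non-empty set $P$ disjoint from the $t$-set $X$. Then every member not containing $X$ misses exactly one point of $X$ and contains $P$. Hence a $t$-intersecting family has $\kappa>d$ exactly when it is trivial or lies in a copy of $\mathcal H$. So Theorem 1 concerns the case $s=d$.

Let $\mathcal W$ consist of the sets $[k+2]\setminus P$, where $P$ is either a pair in $[t+1,k+2]$, or a pair $\{t,y\}$ with $t+s<y\le k+2$.

**Lemma 4.**

(a) *The covers of $\mathcal W$ of size $t+1$ are exactly the sets $[t]+p$ with $t<p\le t+s$. Every $t$-intersecting family containing $\mathcal W$ is admissible.*

(b) *A shifted family in $\binom{[n]}k$ contains $\mathcal W$, or lies in $\mathcal A_1$, or has all the sets $[t]+p$ with $t<p\le t+s+1$ as covers.*

(c) *The families $\mathcal A^*,\mathcal A_2,\dots,\mathcal A_d$ and $\mathcal J_s$ are admissible. So is $\mathcal L_3$ if $d\ge3$.*

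*Proof.* (a) Any two points greater than $t$ are both missed by some member of $\mathcal W$. So a cover of size $t+1$ has the form $[t]+p$. Some member misses two points of $[t]+p$ exactly when $p>t+s$. The second assertion follows, because a subfamily of a copy of $\mathcal A_1$ has $t+2$ covers of size $t+1$ with no common point.

(b) Suppose a shifted family has a member missing two points $a<b$. Then it contains $[k+2]\setminus\{a',b'\}$ whenever $a\le a'$, $b\le b'$ and $a'<b'\le k+2$. If the last two alternatives fail, this gives all of $\mathcal W$.

(c) All the families other than $\mathcal J_s$ contain $\mathcal W$. If $s=d=2$, then $\mathcal J_s\cong\mathcal A^*$. Now let $s\ge3$, and let $P$ be the intersection of the two sets defining $\mathcal J_s$. Any two points outside $[t]$ are both missed by a $k$-set containing $[t]+p$ for a suitable $p\in P$. So every cover of $\mathcal J_s$ of size $t+1$ is of the form $[t]+p$, and necessarily $p\in P$. ∎

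For an admissible $\mathcal F$ and a $t$-set $X$, put
$$\mathcal B_X=\{F\setminus X:X\subseteq F\in\mathcal F\},\qquad \mathcal C_X=\bigcup_{F\in\mathcal F}\binom{F\setminus X}{d+1}.$$
These families are cross-intersecting, since no member of $\mathcal F$ misses $d+1$ points of another member. Also $\mathcal C_X\neq\emptyset$, since $\mathcal F$ is non-trivial. If $p\in\bigcap\mathcal C_X$, then $X+p$ is a cover. Therefore
$$\Big|\bigcap\mathcal C_X\Big|\le s,\qquad|\mathcal C_X|\ge2,\qquad|\mathcal B_X|\le\Delta,\tag{2}$$
where the last bound counts the $d$-sets meeting two distinct members of $\mathcal C_X$.

### Numerical facts and a reduction

For $n\le(d+1)(t+3)/2$, both theorems follow from (AK) and Lemma 4(c). **From now on we assume $n>(d+1)(t+3)/2$.** Equivalently,
$$\rho:=\frac{N-d-2}{d-1}>\frac{t+1}2.$$
Since $N-2d=(d-1)(\rho-1)+1$, we have $N\ge2d+2$.

For $2\le v\le d$ put
$$\alpha_v=\binom{N-2-v}{d-1},\qquad \beta_v=\binom{N-2-v}{d-v}.$$
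With $m=t+2+v$, these count the $k$-sets whose intersection with $[m]$ is a prescribed set of size $t+1$ and $m-2$, respectively. We have $\alpha_d=Q$, $\beta_d=1$ and
$$\frac{\alpha_v}{\beta_v}=\prod_{l=0}^{v-2}\frac{N-d-2-l}{d-1-l}.\tag{3}$$
The first factor equals $\rho$, and every factor is at least $\rho$.

For $1\le q\le4$, form $\mathcal M_q$ from $\mathcal A_2$ as follows. Add the $k$-sets $F$ with $F\cap[t+4]=[t]+p$ for some $t<p\le t+q$. Delete those for which $[t+4]\setminus F$ is a pair inside one of these sets $[t]+p$. Then
$$|\mathcal M_q|=|\mathcal A_2|+\beta_2\Big(q(\rho-t)-\tbinom t2\Big).\tag{4}$$
For $d\ge3$ we have $\mathcal M_3=\mathcal L_3$ and $\mathcal M_4=\mathcal L_4$. For $d=2$ we have $\mathcal M_2=\mathcal A^*$.

**Lemma 5.** *Let $d\ge3$.*

(a) *For $3\le v\le d$ we have $\alpha_v-t\beta_v>\frac14(t-1)^2\beta_v$. Also $Q>\binom{t+1}2$.*

(b) *If $\lambda\le(t+1)/2$, then $\alpha_v-\lambda\beta_v$ is strictly decreasing for $3\le v\le d$.*

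(c) *If $n<(t+1)(d+1)$, each of $\mathcal K_2,\mathcal L_3,\dots,\mathcal L_d$ has size less than $\max\{|\mathcal A^*|,|\mathcal A_2|\}$.*

*Proof.* (a) By (3), $\alpha_v/\beta_v\ge\rho^2>(t+1)^2/4$. The first and last factors of (3) for $v=d$ give $Q\ge\rho(N-2d)\ge\rho(2\rho-1)>\binom{t+1}2$.

(b) For $3\le v<d$ we have $\alpha_v-\alpha_{v+1}=\binom{N-3-v}{d-2}$ and $\beta_v-\beta_{v+1}=\binom{N-3-v}{d-v}$. Their ratio is $\alpha_v/(\rho\beta_v)\ge\rho>\lambda$.

(c) Put $x=n-(t+1)(d+1)\le-1$. Then $\binom{N-2}d=(t+\frac xd)\binom{N-2}{d-1}$ and $\binom{N-d-1}d=(t+\frac xd)Q$. Hence
$$|\mathcal H|-|\mathcal A^*|=\frac xd\Big(\tbinom{N-2}{d-1}-Q\Big)+t-1.$$
This is negative, because $\binom{N-2}{d-1}-Q\ge d\binom{N-d-2}{d-2}\ge d(N-d-2)>dt$.

By (a), $|\mathcal H|-|\mathcal K_2|=Q-t>0$, and $|\mathcal L_{u+1}|-|\mathcal L_u|=\alpha_{u-1}-t\beta_{u-1}>0$ for $4\le u\le d$. So $|\mathcal L_u|\le|\mathcal H|$ for $u\ge4$. Finally, (4) gives $|\mathcal L_3|<|\mathcal A_2|$ if $\rho\le t$, and $|\mathcal L_3|<|\mathcal L_4|$ otherwise. ∎

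By Lemmas 4(c) and 5(c), Theorem 2 for $n<(t+1)(d+1)$ follows from Theorem 1. So **we may assume that $s=d$ or that**
$$s\ge4\quad\text{and}\quad n\ge(t+1)(d+1).\tag{L}$$
Under (L) we have $N\ge(t+1)d+1$, and hence $\rho>t$.

Call a family *listed* if it is a copy of one of the following:

- $\mathcal A_2$ or $\mathcal A^*$;
- $\mathcal L_3$, provided $d=3$;
- $\mathcal J_s$, provided (L) holds.

It remains to prove that **every optimal family is listed**. We record two criteria.

**(C1)** If $s=d$, an optimal family inside a copy of $\mathcal K_2$ is listed. Indeed, it equals that copy. The family $\mathcal K_2$ is listed if $d=2$ or (L) holds. Otherwise it is not optimal, by (1) and Lemma 5(c).

**(C2)** Suppose an optimal family has exactly one member outside $\mathcal A_1$, and that member meets $[t+2]$ in $t$ points. Then the family lies in a copy of $\mathcal A^*$, so it is listed.

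## 3. Families close to a star

Unweighted forms of the next lemma appear in [8, 9], and a weighted form of (b) appears in [15]. We prove the version we need.

**Lemma 6.** *Let $\mathcal B\subseteq\binom{[M]}b$ and $\mathcal C\subseteq\binom{[M]}c$ be cross-intersecting, where $c\ge0$ and $M\ge b+t(c+1)$. Let $\omega=|\mathcal B|+t|\mathcal C|$ be the weight of the pair.*

(a) *If $c\le b-1$, then $\omega\le\binom Mb$, with equality only if $\mathcal C=\emptyset$.*

(b) *If $c\le b-2$ and $\mathcal C\ne\emptyset$, then $\omega\le\binom Mb-\binom{M-c}b+t$, with equality only if $|\mathcal C|=1$.*

(c) *If $1\le c\le b-3$, $\mathcal C\ne\emptyset$ and $\bigcap\mathcal C=\emptyset$, then $\omega\le h(M,c)+2t$, with equality only if $|\mathcal C|=2$. Here*
$$h(M,c)=\tbinom Mb-2\tbinom{M-c}b+\tbinom{M-2c}b.$$

*Proof.* (a) The bipartite disjointness graph between $b$-sets and $c$-sets is biregular, so $|\mathcal B|/\binom Mb+|\mathcal C|/\binom Mc\le1$. The claim follows from
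$$\binom Mb\Big/\binom Mc=\prod_{l=c+1}^b\frac{M-b-c+l}l\ge\frac{M-b+1}{c+1}>t.$$

(b) Assume $[c]\in\mathcal C$. For each $v\in[c]$, take the sets $B\in\mathcal B$ with $B\cap[v]=\{v\}$ and the sets $C\in\mathcal C$ with $C\cap[v]=[v-1]$. Their parts outside $[v]$ are cross-intersecting, and (a) applies with parameters $(M-v,b-1,c-v+1)$. Summing over $v$ accounts for all of $\mathcal B$, and for all of $\mathcal C$ except $[c]$.

(c) We use induction on $c$. Take a minimal subfamily $C_1,\dots,C_q$ of $\mathcal C$ with empty intersection. Choose $i\in\bigcap_{l\ne2}C_l$ and $j\in\bigcap_{l\ne1}C_l$. Then every $C_l$ meets $\{i,j\}$. Moreover $C_1$ meets it only in $i$, and $C_2$ only in $j$.

For $S\subseteq\{i,j\}$ let $\mathcal B_S=\{B\setminus S:B\in\mathcal B,\ B\cap\{i,j\}=S\}$, and define $\mathcal C_S$ likewise. By (a), the pair $(\mathcal B_{ij},\mathcal C_\emptyset)$ has weight at most $\binom{M-2}{b-2}$. By (b), each of $(\mathcal B_i,\mathcal C_j)$ and $(\mathcal B_j,\mathcal C_i)$ has weight at most $\binom{M-2}{b-1}-\binom{M-1-c}{b-1}+t$. We claim that
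$$|\mathcal B_\emptyset|+t|\mathcal C_{ij}|\le h(M-2,c-1),\tag{5}$$
with equality only if $\mathcal C_{ij}=\emptyset$.

For $c=1$ both sides of (5) vanish. For $c\ge2$, let $\mathcal C'$ be the union of $\mathcal C_i$, $\mathcal C_j$ and the upper shadow of $\mathcal C_{ij}$ in $[M]\setminus\{i,j\}$. This family is $(c-1)$-uniform and cross-intersects $\mathcal B_\emptyset$. Every point is missed by some $C_l$, and hence by some member of $\mathcal C'$. Thus $\bigcap\mathcal C'=\emptyset$ and $|\mathcal C'|\ge2$. If $\mathcal C_{ij}\neq\emptyset$, then $M-c\ge2c+5$ gives
$$|\mathcal C'|\ge\max\Big\{M-c,\ \frac{M-c}{c-1}|\mathcal C_{ij}|\Big\}\ge\max\{5,2|\mathcal C_{ij}|\}>|\mathcal C_{ij}|+2.$$
Since $M-2\ge b+tc$, the induction hypothesis applies to $(\mathcal B_\emptyset,\mathcal C')$ and proves the claim.

The four bounds sum to $h(M,c)+2t$. Equality forces $\mathcal C_\emptyset=\mathcal C_{ij}=\emptyset$ and $|\mathcal C_i|=|\mathcal C_j|=1$. ∎

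**Lemma 7.** *Assume (L). Let $\mathcal B\subseteq\binom{[N]}d$ and $\mathcal C\subseteq\binom{[N]}{d+1}$ be cross-intersecting, with $1\le|\mathcal C|\le\binom{N-3}{d-2}$ and $|\bigcap\mathcal C|\le s$. Then $|\mathcal B|+t|\mathcal C|\le|\mathcal J_s|$, with equality only if $|\mathcal C|=2$ and $|\bigcap\mathcal C|=s$.*

*Proof.* If $|\mathcal C|=2$, this follows from inclusion–exclusion and $N-2d-2+s>d$. So take a pair of maximum weight under the hypotheses. Its weight is at least $|\mathcal J_s|$, and it suffices to show that $|\mathcal C|=2$.

A shift preserves both sizes and raises $|\bigcap\mathcal C|$ by at most one. After shifting, we may therefore assume that one of the following cases holds.

*Case 1: $|\bigcap\mathcal C|=s$.* At most $\binom Nd-\binom{N-s}d$ members of $\mathcal B$ meet $\bigcap\mathcal C$. Apply Lemma 6(c), with $(M,b,c)=(N-s,d,d+1-s)$, to the other members and the sets $C\setminus\bigcap\mathcal C$. The total weight is at most $|\mathcal J_s|$, and equality forces $|\mathcal C|=2$.

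*Case 2: $\mathcal C$ is shifted and $\bigcap\mathcal C=[v-1]$ for some $1\le v\le s$.* Then $[d+2]-(v+1)\in\mathcal C$. So the shifted family $\mathcal C'=\{C\in\mathcal C:v\in C\}$ is non-empty and has intersection $[v]$. Put
$$\mathcal G=\{[N]\setminus(C+v):C\in\mathcal C\setminus\mathcal C'\}\subseteq\binom{[v+1,N]}{N-d-2}.$$
We have $0<|\mathcal G|\le\binom{N-4}{N-d-2}$. For $v\ge4$ the upper bound is immediate. For $v\le3$, the point $v$ is missed least often among the points of $[v,N]$, so $|\mathcal G|\le\frac{N-d-1}{N-3}|\mathcal C|\le\binom{N-4}{d-2}$.

The ratio $\binom y{d-1}/\binom y{N-d-2}$ decreases in $y$ and equals $\rho$ at $y=N-4$. By (KK), the $(d-1)$-shadow of $\mathcal G$ therefore has at least $\rho|\mathcal G|>t|\mathcal G|$ members. For each such member $S$, the set $S+v$ is not in $\mathcal B$. Adding these sets to $\mathcal B$ and replacing $\mathcal C$ by $\mathcal C'$ increases the weight, a contradiction. ∎

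**Proposition 8.** *Assume (L), and let $\mathcal F$ be optimal. If $\kappa(\mathcal F)\ge3$, or if $\kappa(S_{ij}(\mathcal F))\ge4$ for some $i,j$, then $\mathcal F$ is a copy of $\mathcal J_s$.*

*Proof.* It suffices to find a $t$-set $X$ with
$$|\mathcal C_X|\le\tbinom{N-3}{d-2}\qquad\text{and}\qquad|\mathcal F|\le|\mathcal B_X|+t|\mathcal C_X|.\tag{6}$$
Indeed, $|\mathcal F|\ge|\mathcal J_s|$, so (2) and Lemma 7 then show that $\mathcal C_X$ consists of two sets with $s$ common points. No member of $\mathcal F$ can then have $d+2$ points outside $X$. Hence $\mathcal F\subseteq\langle X,\mathcal C_X\rangle$, and equality follows.

If $\mathcal F$ has three covers $X+p$, then (6) is immediate. So suppose $\kappa(\mathcal F)\le2$ and that $S_{ij}(\mathcal F)$ has covers $X+p$ for all $p$ in a $4$-set $P$. By (S1), $i\in X$ and $j\notin X$. Put $X_0=X-i$, and consider the intersecting family
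$$\mathcal I=\{F\setminus X_0:X_0\subseteq F\in\mathcal F\}.$$

Counting images under the shift, at most $(t-1)\binom{N-4}{d-3}$ members of $\mathcal F$ fail to contain $X_0$. Lemma 7 gives $|\mathcal J_s|>|\mathcal L_4|$. Hence $|\mathcal I|>\binom Nd-\binom{N-4}d+\binom{N-4}{d-3}$. By (F), some point $z$ has degree greater than $\binom Nd-\binom{N-4}d$ in $\mathcal I$.

A member of $\mathcal F$ missing both $i$ and $j$ is fixed by the shift, so it contains $P$. Thus every point other than $i,j$ has degree in $\mathcal I$ at most
$$\tbinom Nd-\tbinom{N-2}d+\tbinom{N-4}{d-3}\le\tbinom Nd-\tbinom{N-4}d.$$
So $z\in\{i,j\}$, and by (S2) we may assume $z=i$. The complements in $[n]\setminus X$ of the members of $\mathcal C_X$ have a $d$-shadow disjoint from $\mathcal B_X$. This shadow has size less than $\binom{N-4}d$. By (KK), $|\mathcal C_X|<\binom{N-4}{d-3}\le\binom{N-3}{d-2}$.

Finally, fix $p\in P-j$. Every member of $\mathcal F$ missing a point of $X_0$ misses exactly one such point and contains $p$. Send each member $F\not\supseteq X$ to $(x,F\setminus X)$ if $X\setminus F=\{x\}$, and to $(x,(F\setminus X)-p)$ if $X\setminus F=\{x,i\}$ with $x\in X_0$. This is an injection into $X\times\mathcal C_X$, which proves (6). ∎

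## 4. Shifted families

**Proposition 9.** *Every shifted optimal family $\mathcal F$ is listed.*

*Proof.* By Lemma 4(b), $\mathcal W\subseteq\mathcal F$. By Lemma 4(a) and (S3), the covers of $\mathcal F$ of size $t+1$ are the sets $[t]+p$ with $t<p\le t+q$, for some $0\le q\le s$.

**Generating sets.** Let $\mathcal U$ be the shifted family of all covers of $\mathcal F$ of size at most $k$. By maximality, $\mathcal F$ contains every $k$-set containing a member of $\mathcal U$. Any $D,E\in\mathcal U$ extend to $k$-sets meeting in $\max\{|D\cap E|,2k-n\}$ points. Hence $\mathcal U$ is $t$-intersecting.

Let $m$ be the largest point that occurs in an inclusion-minimal member of $\mathcal U$. Call $F\cap[m]$ the *trace* of $F$. A $k$-set belongs to $\mathcal F$ exactly when its trace belongs to $\mathcal U$. Put
$$\mathcal E=\{E\in\mathcal U:m\in E\subseteq[m],\ E-m\notin\mathcal U\}\ne\emptyset,$$
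and let $\mathcal E_a$ be the set of its members of size $a$.

Call subsets $D,E\in\mathcal U$ of $[m]$ *partners* if $|(D\cap E)-m|<t$. Partners belong to $\mathcal E$ and satisfy $|D\cap E|=t$. They also satisfy $D\cup E=[m]$, since otherwise we could shift $m$ in $E$ to a point outside $D\cup E$. So $|D|+|E|=m+t$. Every $E\in\mathcal E$ has a partner, namely the trace of a member of $\mathcal F$ that meets $E-m$ in fewer than $t$ points.

Suppose $\mathcal T\subseteq\mathcal E$ contains no partner of any of its members. The *switch at $\mathcal T$* adds all $k$-sets with trace $E-m$ for $E\in\mathcal T$. It deletes all members whose trace is a partner of a set in $\mathcal T$. The result is $t$-intersecting. If $m>k+2$, or if all deleted traces have size at most $m-3$, then the result still contains $\mathcal W$. In that case it is admissible, so it is no larger than $\mathcal F$.

Let $a\ge t+1$ be the least size of a member of $\mathcal E$, and put $b=m+t-a$. Then $a\le b\le k$.

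Suppose $a=b=t+r$ with $r\ge3$, so that $m=t+2r$. Some point of $[m-1]$ is missed by a subfamily $\mathcal T\subseteq\mathcal E_a$ with $|\mathcal T|\ge\frac r{m-1}|\mathcal E_a|$. The switch at $\mathcal T$ gains at least
$$|\mathcal T|\tbinom{n-m+1}{k-a+1}-|\mathcal E_a|\tbinom{n-m}{k-a}.$$
This is positive, because $r(n-m+1)>(m-1)(k-a+1)$ is equivalent to $n>(d+1)(2+\frac{t-1}r)$. As $a\le m-3$, this is a contradiction.

Suppose $a<b$. The switches at $\mathcal E_a$ and $\mathcal E_b$ gain, respectively,
$$|\mathcal E_a|\tbinom{n-m}{k-a+1}-|\mathcal E_b|\tbinom{n-m}{k-b}\qquad\text{and}\qquad|\mathcal E_b|\tbinom{n-m}{k-b+1}-|\mathcal E_a|\tbinom{n-m}{k-a}.$$
If neither gain were positive, multiplying would give
$$(n-m-k+a)(n-m-k+b)\le(k-b+1)(k-a+1).$$
But each factor on the left exceeds the corresponding factor on the right, as $n\ge2k-t+2$. So one of the two switches enlarges $\mathcal F$. Consequently $m\le k+2$ and $b\ge m-2$, that is, $a\le t+2$.

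Three cases remain.

**Case 1: $a=t+1$.** Here $[t]+m\in\mathcal U$ and $q=m-t\ge2$. The trace of each member either properly contains $[t]$ or equals $[m]-x$ for some $x\in[t]$. So $\mathcal F=\mathcal L_q$ by maximality, and $q\ge3$ by admissibility. If $d=3$, then $\mathcal F$ is listed. If (L) holds, Proposition 8 applies. Otherwise Lemma 5(c) contradicts optimality.

**Case 2: $a=b=t+2$.** Here $m=t+4$ and $q\le3$. If $q=0$, then $\mathcal F=\mathcal A_2$. Otherwise $\mathcal F\subseteq\mathcal M_q$. Since $|\mathcal F|\ge|\mathcal A_2|$, formula (4) gives $\rho>t$, so $|\mathcal M_q|$ increases strictly with $q$. For $d=2$ we have $q\le2$, and optimality gives $\mathcal F=\mathcal M_2=\mathcal A^*$. For $d\ge3$ optimality gives $\mathcal F=\mathcal M_3=\mathcal L_3$, and we finish as in Case 1.

**Case 3: $a=t+2<b=m-2$.** Write $m=t+2+v$ with $3\le v\le d$. The switch at $\mathcal E_b$ does not enlarge $\mathcal F$, since $a\le m-3$. So the switch at $\mathcal E_a$ gives a larger family $\mathcal F^+$, which cannot contain $\mathcal W$.

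We check that $\mathcal F^+$ is shifted. The family $\mathcal V=\{T\in\binom{[m-1]}{t+1}:T+m\in\mathcal U\}$ is shifted. It is $t$-intersecting because $a\ne b$. Also $T+y\in\mathcal U$ for every $T\in\mathcal V$ and $y\in[m]\setminus T$. It follows that
$$\mathcal F^+=\{F\in\mathcal F:F\text{ is a cover of }\mathcal V\}\cup\{F:F\supseteq T\text{ for some }T\in\mathcal V\},$$
and both parts are shifted.

Lemma 4(b) now leaves two possibilities for $\mathcal F^+$. In both we use that each member of $\mathcal F\setminus\mathcal F^+$ has trace $[m]\setminus P$ for some pair $P\subseteq[m-1]$.

*Case 3a: $\mathcal F^+\subseteq\mathcal A_1$.* Let $\mathcal P$ be the family of pairs $P\subseteq[t+2]$ with $[m]\setminus P\in\mathcal U$. Then $|\mathcal F\setminus\mathcal A_1|=|\mathcal P|\beta_v>0$. The set $[t+2]-w$, for $w\in[t+2]$, can be the trace of a member only if $w\in\bigcap\mathcal P$.

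According as $|\bigcap\mathcal P|$ is $2$, $1$ or $0$, the size of $\mathcal P$ is at most $1$, $t+1$ or $\binom{t+2}2$. So $|\mathcal A_1|-|\mathcal F|$ is at least
$$t\alpha_v-\beta_v,\qquad(t+1)(\alpha_v-\beta_v),\qquad\text{or}\qquad(t+2)\big(\alpha_v-\tfrac{t+1}2\beta_v\big),$$
respectively. By Lemma 5(b), each expression is smallest only at $v=d$. There the first equals $tQ-1$, and the other two are larger because $Q>\binom{t+1}2$. Since $|\mathcal F|\ge|\mathcal A^*|$, we get $v=d$ and $|\mathcal P|=1$. Now (C2) applies.

*Case 3b: $[t]+p$ covers $\mathcal F^+$ for all $t<p\le t+s+1$.* The set $[k+2]\setminus\{t,t+s+1\}\in\mathcal W$ was deleted, so $m>t+s+1$.

Suppose $q<s$. Add to $\mathcal F$ all $k$-sets with trace $[t]+p$ for $t+q<p\le t+s$. Delete the members meeting one of these traces in fewer than $t$ points. The result is $t$-intersecting and contains $\mathcal W$.

Each deleted member lies in $\mathcal F\setminus\mathcal F^+$. So its trace is $[m]\setminus P$, where $P$ is a pair inside one of these sets $[t]+p$. If $q\ge1$, then $P\not\subseteq[t]$. The gain is therefore at least
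$$(s-q)(\alpha_v-t\beta_v)\quad\text{if }q\ge1,\qquad s(\alpha_v-t\beta_v)-\tbinom t2\beta_v\quad\text{if }q=0.$$
For $s\ge4$ this is positive by the first part of Lemma 5(a). For $s=d=3$ we have $v=d$, and it is positive because $Q>\binom{t+1}2$. This contradicts optimality.

Hence $q=s$. If (L) holds, Proposition 8 applies. Otherwise $s=d$ and $m=k+2$. Every member of $\mathcal F$ not containing $[t]$ then has the form $[k]-x+y$ with $x\in[t]$. Here $y=k+1$ if the member lies in $\mathcal F^+$, and $y=k+2$ if it does not. Both values occur, since $\mathcal W\subseteq\mathcal F$. So $\mathcal F\subseteq\mathcal K_2$, and (C1) applies. ∎

## 5. Undoing a shift

In this section $\mathcal F$ is optimal and $\mathcal G=S_{ij}(\mathcal F)$.

For a $(t+2)$-set $Z$, write $\mathcal A(Z)=\{F:|F\cap Z|\ge t+1\}$. When $i\in Z$ and $j\notin Z$, put $V=Z-i$ and $R=[n]\setminus(Z+j)$. Then $|R|=N-3\ge2d-1$. For $w\in V$ and $e\in\{i,j\}$, put
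$$\mathcal D_w^e=\Big\{E\in\tbinom R{d-1}:(V-w+e)\cup E\in\mathcal F\Big\}.$$
For $w\ne w'$, the families $\mathcal D_w^i$ and $\mathcal D_{w'}^j$ are cross-intersecting.

**Proposition 10.** *If $\mathcal G$ is not admissible, then $\mathcal F$ is listed.*

*Proof.* **Case 1: $\mathcal G\subseteq\mathcal A(Z)$ for some $Z$.** We show that this is impossible. By (S1), $i\in Z$ and $j\notin Z$. Put $\tau=\binom{N-3}{d-1}$. The members of $\mathcal F$ not counted by any $\mathcal D_w^e$ lie in $\mathcal A(Z)\cap\mathcal A(V+j)$. Therefore
$$|\mathcal F|\le|\mathcal A_1|-(t+1)\tau+\sigma,\qquad \sigma=\sum_{w\in V}\big(|\mathcal D_w^i|+|\mathcal D_w^j|\big).$$

We have $\mathcal D_w^i\cap\mathcal D_w^j=\emptyset$, since otherwise a set outside $\mathcal A(Z)$ would survive the shift. As $\mathcal F$ lies in neither $\mathcal A(Z)$ nor $\mathcal A(V+j)$, for each $e$ some $\mathcal D_w^e$ is non-empty. A subfamily of $\binom R{d-1}$ that cross-intersects a non-empty one has at most $\tau-Q$ members.

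If for some $e$ exactly one $\mathcal D_w^e$ is non-empty, then $\sigma\le\tau+t(\tau-Q)$. Otherwise every $\mathcal D_w^e$ has at most $\tau-Q$ members. Together with (HM), this gives $|\mathcal D_w^i|+|\mathcal D_{w'}^j|\le\tau-Q+1$ for all $w\ne w'$. Summing over a cyclic order of $V$ gives $\sigma\le(t+1)(\tau-Q+1)$. In both cases,
$$|\mathcal F|\le|\mathcal A_1|-\min\{tQ,\ (t+1)(Q-1)\}.$$
If $Q>t$, the right side is $|\mathcal A^*|-1$. If $Q\le t$, then $d=2$ by Lemma 5(a), and the right side is $|\mathcal A_2|+Q-\binom{t+1}2<|\mathcal A_2|$. Both contradict optimality.

**Case 2: $\kappa(\mathcal G)>s$.** If (L) holds, Proposition 8 applies. So let $s=d$, and let $X+p$ cover $\mathcal G$ for all $p$ in a $(d+1)$-set $P$. The members of $\mathcal G$ not containing $X$ have the form $(X-x)\cup P$. By (S1), $j\notin X$.

Suppose $i\notin X$. Then each member of $\mathcal F$ not containing $X$ is $(X-x)\cup P$ or $(X-x)\cup(P-i+j)$. Both types occur, by (2). So $\mathcal F$ lies in a copy of $\mathcal K_2$, and (C1) applies.

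Suppose $i\in X$. Put $X_0=X-i$ and $\mathcal I=\{F\setminus X_0:X_0\subseteq F\in\mathcal F\}$. At most $t-1$ members of $\mathcal F$ fail to contain $X_0$, and each of them misses just one point of $X_0$. Thus $|\mathcal I|\ge|\mathcal K_2|-(t-1)\ge\Delta+3$. By (2), all degrees in $\mathcal I$ are at most $\Delta$. So by (HK), $d=2$ and all members of $\mathcal I$ meet some $3$-set $Z_0$ in at least two points.

Choose $G\in\mathcal F\setminus\mathcal A(X_0\cup Z_0)$. It misses one point of $X_0$ and some $z\in Z_0$. Every member of $\mathcal I$ has at least two points in the $4$-set $G\setminus X_0$, so at most $6$ members contain $z$. At most $N-2$ members miss $z$. Hence $|\mathcal I|\le N+4\le2N=\Delta+2$, a contradiction. ∎

**Proposition 11.** *If $\mathcal G$ is listed, then so is $\mathcal F$.*

*Proof.* For copies of $\mathcal J_s$ under (L), this is Proposition 8. In the other cases, relabel so that $\mathcal G$ equals $\mathcal A^*$, $\mathcal A_2$ or $\mathcal L_3$. Now $i$ and $j$ are arbitrary distinct points.

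**The case $\mathcal G=\mathcal A^*$.** Let $Z=[t+2]$ and $Y=[t+3,k+2]$. By (S1) and (C2), we may assume $i\in Z$ and $j\notin Z$. Put $\mathcal D_w=\mathcal D_w^i\cup\mathcal D_w^j$. From the definition of $\mathcal A^*$, this is $\binom R{d-1}$ if $w>t$. If $w\le t$, it consists of the sets in $\binom R{d-1}$ that meet $Y$. Fix $w_0\in V$ with $w_0>t$.

Consider the pairs $(w,E)$ with $w\in V-w_0$ and $E\in\mathcal D_w$. Call $(w,E)$ and $(w',E')$ related if $|E\cup E'|\le d$. Related pairs cannot have $E\in\mathcal D_w^i$ and $E'\in\mathcal D_{w'}^j$, since a $(d-1)$-subset of $R\setminus(E\cup E')$ would then be missing from $\mathcal D_{w_0}$.

The relation is connected. Indeed, fix $y\in Y-j$. The sets containing $y$ lie in every $\mathcal D_w$ and are linked by single exchanges, and every other set is one exchange from such a set. By (S2), we may therefore assume that $\mathcal D_w^j=\emptyset$ for all $w\ne w_0$. The only possible members of $\mathcal F\setminus\mathcal A_1$ are then the preimage of $G^*$ and the sets $(V-w_0+j)\cup E$ with $E\in\mathcal D_{w_0}^j$.

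If $i\le t$, let $w_1$ be the other point of $\{t+1,t+2\}$. Then $\mathcal D_{w_1}^i=\binom R{d-1}$, so $\mathcal D_{w_0}^j=\emptyset$. The preimage of $G^*$ is not $G^*-i+j$, since that set meets $(Z-w_1)\cup E$ in only $t-1$ points when $E\subseteq R\setminus Y$.

If $i>t$, then $G^*$ is its own preimage and $V-w_0=[t]$. Each $E\in\mathcal D_{w_0}^j$ meets every member of $\mathcal D_1$, so it contains $Y-j$. This forces $j\in Y$ and $(V-w_0+j)\cup E=G^*$.

In both cases $\mathcal F\setminus\mathcal A_1=\{G^*\}$, and (C2) applies.

**The other two cases.** Let $\Gamma$ be the graph whose vertices are the sets $D\subseteq[n]\setminus\{i,j\}$ with $D+i\in\mathcal G$ and $D+j\notin\mathcal G$. Join $D$ and $D'$ when $|D\cap D'|=t-1$. For each vertex, exactly one of $D+i$ and $D+j$ lies in $\mathcal F$, and adjacent vertices make the same choice. So $\mathcal F$ is a copy of $\mathcal G$ whenever $\Gamma$ is empty or connected.

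Recall that the Kneser graph $KG(a,b)$ is connected and non-bipartite for $a>2b$; for $b=0$ it is a single loop. A tensor product of two connected graphs with edges is connected if one of them is non-bipartite.

Let $\mathcal G=\mathcal A_2$. Then $\Gamma$ is empty unless $i\le t+4<j$. In that case it is $KG(t+3,2)\times KG(N-5,d-2)$, which is connected because $N\ge2d+2$.

Let $\mathcal G=\mathcal L_3$ and $d=3$. Optimality and (4) give $\rho>t$, so $N\ge10$. Put $X=[t]$, $P=[t+1,t+3]$ and $R'=[t+4,n]-j$, so that $|R'|\ge6$. Below, $x\in X-i$, $p\in P-j$, $y\in R'$ and $E\in\binom{R'}2$. The graph $\Gamma$ is empty except in two situations.

- *$i\in P$ and $j>t+3$.* The vertices are the sets $X\cup E$ and $(X-x)\cup(P-i+y)$. Vertices of different kinds are adjacent when $y\notin E$. This graph is connected.
- *$i\in X$ and $j\notin X$.* The vertices $(X-i+p)\cup E$ span the connected graph $K_{|P-j|}\times KG(|R'|,2)$. Other vertices occur only if $j\notin P$, and they have the form $(X-i)\cup(P-p+y)$ or $(X-i-x)\cup(P+y)$. Each is adjacent to $(X-i+p)\cup E$ when $y\notin E$. So $\Gamma$ is connected. ∎

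**Proof of Theorems 1 and 2.** Suppose some optimal family is not listed. Choose such an $\mathcal F$ minimizing $\sum_{F\in\mathcal F}\sum_{x\in F}x$. By Proposition 9 it is not shifted, so $\mathcal G=S_{ij}(\mathcal F)\ne\mathcal F$ for some $i<j$. By Proposition 10, $\mathcal G$ is admissible, and hence optimal. By minimality, $\mathcal G$ is listed. This contradicts Proposition 11. ∎

## 6. Proof of Corollary 3

Here $N\ge(t+2)d+t^2+t$, so $\rho>t+1$. We use that every optimal family is listed.

**The case $d\le3$.** Now $\rho-t\ge t^2/2$, so (4) gives $|\mathcal K^*|=|\mathcal M_d|>|\mathcal A_2|$. For $d=2$ we have $\mathcal A^*=\mathcal K^*$. For $d=3$ we have $N\ge4t+10$, and so
$$|\mathcal L_3|-|\mathcal A^*|=\tbinom{N-3}2-t(2N-9)-1>0.$$

**The case $d\ge4$.** Put $M_0=\binom Nd-\binom{N-d}d$, and note that $M_0<|\mathcal K_2|$. With $\Sigma=\sum_{l=3}^d\binom{N-l}{d-2}\ge d-2$, we have
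$$\begin{aligned}M_0-|\mathcal A^*|&=\sum_{l=3}^d\tbinom{N-l}{d-1}-t\sum_{l=3}^{d+2}\tbinom{N-l}{d-2}-1\\&\ge\Big(\frac{N-2d+2}{d-1}-\frac{td}{d-2}\Big)\Sigma-1\ \ge\ \frac{t^2-t+2}{d-1}\Sigma-1\ >\ 0.\end{aligned}$$

Next consider $\mathcal A_2$. If $t\le3$, then (4) and Lemma 7 give $|\mathcal A_2|<|\mathcal L_4|<|\mathcal J_s|$ for every $4\le s\le d$. If $t\ge4$, put $B=\binom{t+4}2$ and $L=(t+2)d\ge24$. Then $N(N-B)\ge(L+20)(L-8)\ge L^2\ge Bd^2$. Hence
$$|\mathcal A_2|\le B\tbinom{N-2}{d-2}<\frac{Bd^2}{N^2}\tbinom Nd\le\frac{d^2}{N+d^2}\tbinom Nd\le M_0,$$
where the last step uses $\binom{N-d}d/\binom Nd\le(1-d/N)^d\le(1+d^2/N)^{-1}$. This proves part 1.

For part 2, let $d\ge5$ and $y=N-d-3$. Then $y\ge3d+3$ and $y>4t$, so
$$M_0-|\mathcal J_{d-1}|=\tbinom y{d-1}-\tbinom y{d-2}-\tbinom y{d-3}-2t>\tfrac12\tbinom y{d-2}-2t>0.$$
Thus for $s=d-1$, every listed family, and hence every admissible family, has fewer than $M_0$ members.

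Let $\mathcal F$ be maximal and non-trivial, with $|\mathcal F|\ge M_0$. Then $\mathcal F$ is a copy of $\mathcal A_1$, or $\kappa(\mathcal F)\ge d$. In the latter case there are a $t$-set $X$, a $d$-set $P$ and a non-empty set $I$ such that $\mathcal C_X=\{P+z:z\in I\}$ and $\mathcal F\subseteq\langle X,\mathcal C_X\rangle$. The family $\langle X,\mathcal C_X\rangle$ is a copy of $\mathcal K_{|I|}$ if $|I|\le d$, and it lies in a copy of $\mathcal L_d$ otherwise. Maximality completes the proof. ∎
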